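\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cMFloc}{\mathcal{M}_{\mathcal{F}}^{\operatorname{loc}}}
\newcommand{\cMFadloc}{\mathcal{M}_{\mathcal{F}}^{\operatorname{adloc}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LtwoP}{L_2(\mathbb{P}_X)}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\newcommand{\estar}{{\varepsilon^{\ast}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
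\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE A short proof of the minimax rate of nonparametric regression under bounded star-shaped constraints\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Prasadan and Neykov that the minimax rate for regression over a bounded star-shaped class $\cF$, in squared population $L_2$ loss, is $\estar^2\wedge\diam(\cF)^2$. Here
\[
\estar=\sup\{\varepsilon\ge0:n\varepsilon^2\le\log\cMFloc(\varepsilon,c)\}
\]
and $\log\cMFloc$ is the local metric entropy. The estimator is least squares over one finite subset of $\cF$, chosen as large as possible subject to the rule that each of its subsets has log-cardinality at most a constant times $n$ times its squared diameter. Its analysis takes one covering of one ball, one exponential moment and Jensen's inequality, with no tree, tests, induction over scales or peeling. The proof gives explicit constants for every $c\ge3$ and uses only the fourth moment in the original Bernstein-type condition. The upper bound allows sub-Gaussian noise. For convex classes, the same argument shows that the same estimator adapts to the true function.
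\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper simplifies the proof of the main result of \citet[Theorem 3.15]{PN25}, which determines the minimax rate of regression over a star-shaped class from its local packing numbers. The usual way to discretize a class is to pick a set that approximates it well, and then to prove that no ball contains too many of the chosen points. We reverse the order: we impose the bound on the number of points, and take a largest set that obeys it. Such a set can be far from a function only if the local entropy at that function is large. This observation gives both the minimax upper bound and its adaptive version.

\subsection{Problem Formulation and Notation}

The data are $Y_i=\bar f(X_i)+\xi_i$ and $X_i$, for $1\le i\le n$. The $X_i$ are i.i.d.\ with law $\PP_X$ on $\cX\subseteq\RR^p$, and the unknown $\bar f$ lies in a known class $\cF\subseteq\LtwoP$. The errors $\xi_i$ are i.i.d.\ and independent of the design. For a fixed $\sigma>0$, we call the noise \emph{Gaussian} if $\xi_i\sim\cN(0,\sigma^2)$, and \emph{sub-Gaussian} if $\EE\xi_i=0$ and $\EE e^{t\xi_i}\le e^{t^2\sigma^2/2}$ for all $t\in\RR$. We write $\PP_f$ and $\EE_f$ for the law of the data and its expectation when $\bar f=f$.

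Throughout, $\|\cdot\|$ is the $\LtwoP$ norm, and $\diam$ and $\dist$ refer to it. We put $B(f,r)=\{g\in\cF:\|g-f\|\le r\}$ and $d=\diam(\cF)$. The minimax risk is
\[
\cR_n=\inf_{\tilde f}\sup_{\bar f\in\cF}\EE_{\bar f}\|\tilde f-\bar f\|^2,
\]
where $\tilde f$ ranges over measurable $\cF$-valued estimators. As in \citet{PN25}, the constants hidden in $\lesssim$ and $\asymp$ may depend on $\sigma$ and on the numbers $L$ and $c$ below, and on nothing else.

\begin{definition}
A function $f_\circ\in\cF$ is a center of $\cF$ if $f_\circ+t(g-f_\circ)\in\cF$ whenever $g\in\cF$ and $0\le t\le1$. A class with a center is called star-shaped.
\end{definition}

We assume that $\cF$ is star-shaped, that $d<\infty$, and that for some $L>0$,
\begin{equation}\label{eq:moment}
\int(f-g)^4\,\mathrm{d}\PP_X\le L\|f-g\|^2\qquad\text{for all }f,g\in\cF.
\end{equation}
These hypotheses are weaker than those of \citet{PN25}, who take $\cF$ to be complete and require $\int(f-g)^{2q}\,\mathrm{d}\PP_X\le\|f-g\|^2L^{q-1}q!/2$ for every integer $q\ge2$. Condition \eqref{eq:moment} is the case $q=2$.

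\begin{definition}[Local Metric Entropy]
Fix $c\ge3$. An $r$-packing is a set whose distinct elements are at distance greater than $r$. For $f\in\cF$ and $\varepsilon\ge0$, let $M(f,\varepsilon)=\cMFadloc(f,\varepsilon,c)$ be the supremum of the cardinalities of the finite $(\varepsilon/c)$-packings contained in $B(f,\varepsilon)$. Set
\[
M(\varepsilon)=\cMFloc(\varepsilon,c)=\sup_{f\in\cF}M(f,\varepsilon),
\qquad
\estar=\sup\{\varepsilon\ge0:n\varepsilon^2\le\log M(\varepsilon)\}.
\]
\end{definition}

The packing numbers may be infinite, since $\cF$ need not be totally bounded. Still, $\estar$ is finite, because $M(\varepsilon)=1$ for $\varepsilon\ge cd$.

\subsection{Related Works}

\citet{PN25} prove their upper bound by descending a pruned tree of local packings, following \citet{Neykov23} and \citet{PN24}. They establish covering properties of the tree, compare empirical and population norms through a two-sided Bernstein inequality, and add up the errors of tests over the levels. Their final theorem then splits into two regimes. \citet{LN26} have recently used such trees to treat heavy-tailed noise and contamination, which we do not consider. Earlier entropy bounds for regression include those of \citet{YB99} for uniformly bounded classes and \citet{Mendelson17} for convex sub-Gaussian classes.

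The closest earlier method, and the simplest we know of, is estimation on a single net. It goes back to \citet{LeCam73} and \citet{Birge83,Birge06}; see \citet{Birge04} for random design regression. In the Gaussian sequence model, \citet[Proposition A.1]{PZ26} show that least squares over a net attains the local entropy rate, without convexity. The classical argument can be adapted to the present problem, and is already shorter than the one using trees. It chooses the mesh from the entropy equation, counts the net points in large balls by induction over scales, sums the errors of tests over shells around the truth, and integrates the tail. The resulting bound involves the worst-case mesh at every $\bar f$, so adaptation needs a further construction. The proof below has none of these steps, and its bound is pointwise from the start.

Several ingredients are borrowed. The growth condition in Definition \ref{def:thin} is a variant of the one in the definition of metric dimension of \citet{Birge06}, where it is required of a net with a prescribed mesh. Saturating a growth constraint is familiar from the proof of Frostman's lemma \citep[Chapter 8]{Mattila95}. Our use of Jensen's inequality belongs to the theory of resolvability bounds begun by \citet{BC91}, and the form that handles unpenalized estimators is that of \citet{BK18}. Exponential moments like the one in Lemma \ref{lem:mgf} are standard for bounded classes; see, for example, \citet[proof of Theorem 2.1]{HW16}. The lower bound is Fano's method, with the refinement of $\log2$ to $\log(2-1/m)$ found in \citet{GMS20}. What we have not found in earlier work is the use of a largest thin set in place of a net, together with Lemma \ref{lem:thin}(ii). We prove every ingredient, so the main theorem relies on none of these references.

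\subsection{Organization}

Section \ref{sec:lower} gives the lower bound. Section \ref{sec:upper} constructs the estimator, extracts what is needed from \eqref{eq:moment}, and ends with the minimax rate in Theorem \ref{thm:main}. Section \ref{sec:adaptive} treats adaptation, and Section \ref{sec:examples} gives an example with heavy-tailed design. The appendices contain the proofs not given in the text.

\section{Lower Bound}
\label{sec:lower}

The star shape is used only through the following known fact \citep[Lemma 1.4]{PN24}.

\begin{lemma}\label{lem:monotone}
The function $M(\cdot)$ is non-increasing on $(0,\infty)$. So is $M(f_\circ,\cdot)$ for every center $f_\circ$.
\end{lemma}
\begin{proof}
For $0<t\le1$, the map $g\mapsto f_\circ+t(g-f_\circ)$ sends $\cF$ into itself and multiplies all distances by $t$. Hence $M(f,\varepsilon)\le M(f_\circ+t(f-f_\circ),t\varepsilon)$. Take the supremum over $f$, or take $f=f_\circ$.
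\end{proof}

The usual form of Fano's inequality is vacuous for very small packings. We use a form that is informative even for two points, so small values of $n\estar^2$ need no separate argument.

\begin{lemma}\label{lem:lower}
For Gaussian noise, $\displaystyle\cR_n\ge\frac{1\wedge\sigma^2}{72c^2}\,\estar^2$.
\end{lemma}

\section{Upper Bound}
\label{sec:upper}

In this section the noise is sub-Gaussian unless stated otherwise. We set
\[
K=1\vee(4\sigma^2+L),\qquad a=\frac{n}{32K}.
\]

\subsection{Choosing a Thin Set}

\begin{definition}\label{def:thin}
A finite set $S\subseteq\cF$ is thin if $|T|\le\exp(a\diam(T)^2)$ for every nonempty $T\subseteq S$.
\end{definition}

Singletons are thin, and a thin set has at most $\exp(ad^2)$ elements. We may therefore fix a thin set $S$ of largest cardinality. The estimator is
\begin{equation}\label{eq:estimator}
\hat f=\argmin_{g\in S}\sum_{i=1}^n(Y_i-g(X_i))^2.
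\end{equation}
Ties are broken by a fixed ordering of the finite set $S$, which makes $\hat f$ measurable. The construction refers neither to the entropy of $\cF$ nor to $c$. We make no claim that it is computationally efficient.

The next lemma contains all the geometry we need. Part (i) holds because $S$ is thin, and part (ii) because no point can be added to it.

\begin{lemma}\label{lem:thin}
For every $f\in\cF$:
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{g\in S}\exp\Big(-\frac{n\|g-f\|^2}{4K}\Big)\le\frac{\pi^2}{6}$;
\item[(ii)] there is an $r\ge\dist(f,S)$ such that $nr^2\le128K\log M(f,r)$.
\end{enumerate}
\end{lemma}

\subsection{Moment Condition}

For $g\in\cF$ and $h=g-\bar f$, define the excess squared error
\[
\ell(g)=\sum_{i=1}^n\big[(Y_i-g(X_i))^2-\xi_i^2\big]=\sum_{i=1}^n\big[h(X_i)^2-2\xi_ih(X_i)\big].
\]
Then $\hat f$ minimizes $\ell$ over $S$, and $\EE_{\bar f}\ell(g)=n\|g-\bar f\|^2$. Besides this mean, we only need to know that $\ell(g)$ is unlikely to be small. Since no upper tail is involved, a fourth moment suffices.

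\begin{lemma}\label{lem:mgf}
For all $\bar f,g\in\cF$, $\displaystyle\EE_{\bar f}\exp\Big(-\frac{\ell(g)}{K}\Big)\le\exp\Big(-\frac{n\|g-\bar f\|^2}{2K}\Big)$.
\end{lemma}

\subsection{Estimator Error Bounds}

Lemmas \ref{lem:thin}(i) and \ref{lem:mgf} show that the cost of searching over $S$ is of order $1/n$, however large $S$ is.

\begin{theorem}\label{thm:oracle}
For every $\bar f\in\cF$, $\displaystyle\EE_{\bar f}\|\hat f-\bar f\|^2\le4\dist(\bar f,S)^2+\frac{2K}{n}$.
\end{theorem}

Bounding the distance by Lemma \ref{lem:thin}(ii) gives the theorem of Prasadan and Neykov.

\begin{theorem}\label{thm:main}
Let $\cF$ be a star-shaped class of finite diameter $d$ satisfying \eqref{eq:moment}, and let $c\ge3$ and $n\ge1$. For Gaussian noise,
\[
\frac{1\wedge\sigma^2}{72c^2}\,\estar^2\;\le\;\cR_n\;\le\;\sup_{\bar f\in\cF}\EE_{\bar f}\|\hat f-\bar f\|^2\;\le\;(515K\estar^2)\wedge d^2.
\]
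In particular, $\cR_n\asymp\estar^2\wedge d^2$. The upper bound also holds for sub-Gaussian noise.
\end{theorem}

\section{Adaptive Bound for Convex Classes}
\label{sec:adaptive}

Lemma \ref{lem:thin}(ii) involves the entropy at a single function. To take advantage of this, define
\[
\varepsilon_f=\sup\{\varepsilon\ge0:n\varepsilon^2\le\log M(f,\varepsilon)\},\qquad f\in\cF.
\]
Every point of a convex class is a center, so the preceding arguments apply at each point separately.

\begin{theorem}\label{thm:adaptive}
Suppose in addition that $\cF$ is convex, and let $f\in\cF$. For sub-Gaussian noise, the estimator \eqref{eq:estimator} satisfies
\[
\sup_{\bar f\in B(f,\varepsilon_f)}\EE_{\bar f}\|\hat f-\bar f\|^2\le611K\varepsilon_f^2.
\]
In particular, its risk at every $\bar f\in\cF$ is at most $611K\varepsilon_{\bar f}^2$. For Gaussian noise, the maximal risk of any estimator over $B(f,\varepsilon_f)$ is at least $(1\wedge\sigma^2)\varepsilon_f^2/(72c^2)$.
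\end{theorem}

\begin{remark}
This recovers the adaptive rate of \citet[Theorem 4.4]{PN25}. Their rate is $\delta^2$, where either $\delta\asymp d$, or $n\delta^2>\log\cMFadloc(\bar f,b\delta,4c)$ for a constant $b=b(c,\sigma,L)>0$. Any $\cF$-valued estimator attains it in the first case. In the second, apply Theorem \ref{thm:adaptive} with $4c$ in place of $c$, which does not change $\hat f$. Lemma \ref{lem:monotone} then gives $\varepsilon_{\bar f}\le(1\vee b)\delta$.
\end{remark}

\section{Examples}
\label{sec:examples}

Linear functionals show what is gained by assuming only \eqref{eq:moment}. Suppose that $\EE XX^T$ is the identity and that $\EE(v^TX)^4\le\kappa\|v\|_2^4$ for all $v\in\RR^p$. Let $\cF=\{x\mapsto x^T\beta:\beta\in\Theta\}$, where $\Theta$ is a star-shaped subset of the Euclidean unit ball. Then $\cF$ is isometric to $\Theta$, and \eqref{eq:moment} holds with $L=4\kappa$. By Theorem \ref{thm:main}, the Euclidean local entropy of $\Theta$ determines the minimax rate.

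For instance, let $\Theta$ consist of the vectors in the unit ball with at most $s$ nonzero coordinates, where $1\le s\le p$. Comparing volumes in each $s$-dimensional coordinate subspace gives $M(\varepsilon)\le\binom ps(1+2c)^s$, so the risk of $\hat f$ is $\lesssim(s\log(ep/s)/n)\wedge1$. This applies, with $\kappa=3\vee\mu_4$, when $X$ has i.i.d.\ centered coordinates with unit variance and finite fourth moment $\mu_4$. If their sixth moment is infinite, the moment condition of \citet{PN25} fails at $q=3$.

\appendix

\section{Proofs for Section \ref{sec:lower}}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
We may assume $\estar>0$. Take any $\varepsilon>0$ with $n\varepsilon^2\le\log M(\varepsilon)$, and put $r=(1\wedge\sigma)\varepsilon/\sqrt3$. Since $M(r)\ge M(\varepsilon)$ by Lemma \ref{lem:monotone}, some ball $B(f_0,r)$ with $f_0\in\cF$ contains a finite $(r/c)$-packing $f_1,\dots,f_m$ with $\log m\ge n\varepsilon^2$. In particular $m\ge2$.

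Given an estimator $\tilde f$, the events $A_j=\{\|\tilde f-f_j\|\le r/(2c)\}$, $1\le j\le m$, are disjoint. Fix $j$ with $\PP_{f_0}(A_j)\le1/m$. The Gaussian likelihood ratio $W=\mathrm{d}\PP_{f_0}/\mathrm{d}\PP_{f_j}$ satisfies
\[
-\EE_{f_j}\log W=\frac{n\|f_j-f_0\|^2}{2\sigma^2}\le\frac{n\varepsilon^2}{6}\le\frac{\log m}{6}.
\]
Let $V$ equal $m$ on $A_j$ and $1$ elsewhere. By Jensen's inequality,
\[
\Big(\PP_{f_j}(A_j)-\frac16\Big)\log m\le\EE_{f_j}\log(VW)\le\log\EE_{f_0}V\le\log\Big(2-\frac1m\Big)\le\frac23\log m.
\]
The last step holds for $m=2$ because $(3/2)^3\le2^2$, and for $m\ge3$ because $2^3\le m^2$. Thus $\PP_{f_j}(A_j)\le5/6$, and
\[
\EE_{f_j}\|\tilde f-f_j\|^2\ge\frac16\cdot\frac{r^2}{4c^2}=\frac{1\wedge\sigma^2}{72c^2}\,\varepsilon^2.
\]
This bounds $\cR_n$ from below. Now take the supremum over $\varepsilon$.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
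(i) List $S$ as $g_1,g_2,\dots$ in order of non-decreasing distance from $f$. The set $\{g_1,\dots,g_j\}$ has diameter at most $2\|g_j-f\|$, so $j\le\exp(4a\|g_j-f\|^2)$. Since $n/(4K)=8a$, the $j$th term of the sum is at most $j^{-2}$.

(ii) If $\dist(f,S)=0$, take $r=0$. Otherwise $S\cup\{f\}$ is larger than $S$, hence not thin. It therefore has a subset $T$ with
\[
|T|>e^{ar^2},\qquad r=\diam(T).
\]
The set $T$ contains $f$ because $S$ is thin, and it contains a point of $S$ because $|T|>1$. So $r\ge\dist(f,S)>0$ and $T\subseteq B(f,r)$.

Put $m=M(f,r)$, which we may assume is finite. Two points of $T$ are at distance $r>r/c$, so $m\ge2$. The $m$ balls of radius $r/c$ around the points of a largest $(r/c)$-packing of $B(f,r)$ cover $B(f,r)$. Each has squared diameter at most $4r^2/c^2\le r^2/2$, and so contains at most $e^{ar^2/2}$ points of the thin set $S$. Consequently
\[
e^{ar^2}<|T|\le1+me^{ar^2/2}\le m^2e^{ar^2/2}.
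\]
Taking logarithms gives $ar^2\le4\log m$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mgf}]
Let $h=g-\bar f$ and $u=1/K-2\sigma^2/K^2$, so that $0\le u\le1/K$. First integrate out $\xi_1$, and then use \eqref{eq:moment} together with $e^{-x}\le1-x+x^2/2$ for $x\ge0$:
\begin{align*}
\EE\exp\Big(\frac{2\xi_1h(X_1)-h(X_1)^2}{K}\Big)
&\le\EE e^{-uh(X_1)^2}\le1-u\|h\|^2+\frac{L\|h\|^2}{2K^2}\\
&=1-\Big(\frac1K-\frac{4\sigma^2+L}{2K^2}\Big)\|h\|^2\le\exp\Big(-\frac{\|h\|^2}{2K}\Big).
\end{align*}
The last step uses $4\sigma^2+L\le K$. Multiply over the $n$ independent observations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
For $g\in S$, put $Z_g=n\|g-\bar f\|^2/(4K)-\ell(g)/K$. Jensen's inequality, Lemma \ref{lem:mgf} and Lemma \ref{lem:thin}(i) give, in this order,
\[
\EE_{\bar f}Z_{\hat f}\le\log\sum_{g\in S}\EE_{\bar f}e^{Z_g}\le\log\sum_{g\in S}\exp\Big(-\frac{n\|g-\bar f\|^2}{4K}\Big)\le\log\frac{\pi^2}{6}<\frac12.
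\]
That is, $n\EE_{\bar f}\|\hat f-\bar f\|^2\le4\EE_{\bar f}\ell(\hat f)+2K$. Since $\hat f$ minimizes $\ell$ over $S$, we also have $\EE_{\bar f}\ell(\hat f)\le\min_{g\in S}\EE_{\bar f}\ell(g)=n\dist(\bar f,S)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Lemma \ref{lem:lower}. For the upper bound, take $r$ from Lemma \ref{lem:thin}(ii) with $f=\bar f$, and put $\varepsilon=r/\sqrt{128K}\le r$. If $r>0$, Lemma \ref{lem:monotone} gives $n\varepsilon^2\le\log M(r)\le\log M(\varepsilon)$. So $\varepsilon\le\estar$ in any case, and
\begin{equation}\label{eq:approx}
\dist(\bar f,S)^2\le128K\estar^2.
\end{equation}

It remains to absorb the term $2K/n$. If $0<\delta<d$, there are $f,g\in\cF$ with $\|f-g\|>\delta$, and then $M(\delta)\ge M(\|f-g\|)\ge2$. Hence
\begin{equation}\label{eq:floor}
\estar^2\ge d^2\wedge\frac{\log2}{n}.
\end{equation}
The loss of $\hat f$ never exceeds $d^2$. Combining this with Theorem \ref{thm:oracle}, \eqref{eq:approx}, \eqref{eq:floor} and $2<3\log2$ yields
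\[
\EE_{\bar f}\|\hat f-\bar f\|^2\le512K\estar^2+\Big(d^2\wedge\frac{2K}{n}\Big)\le515K\estar^2.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:adaptive}}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
Since $f$ is a center, $M(f,\cdot)$ is non-increasing by Lemma \ref{lem:monotone}. The argument for \eqref{eq:approx}, applied at $f$ with $M(f,\cdot)$ in place of $M(\cdot)$, gives $\dist(f,S)^2\le128K\varepsilon_f^2$. If $0<\delta<d/2$, some $g\in\cF$ has $\|g-f\|>\delta$, so $M(f,\delta)\ge M(f,\|g-f\|)\ge2$. Hence $\varepsilon_f^2\ge(d^2/4)\wedge(n^{-1}\log2)$. For $\bar f\in B(f,\varepsilon_f)$, Theorem \ref{thm:oracle} and the triangle inequality now give
\[
\EE_{\bar f}\|\hat f-\bar f\|^2\le4\big(1+\sqrt{128K}\big)^2\varepsilon_f^2+\Big(d^2\wedge\frac{2K}{n}\Big)\le607K\varepsilon_f^2+4K\varepsilon_f^2.
\]

For the lower bound, run the proof of Lemma \ref{lem:lower} with $M(f,\cdot)$ in place of $M(\cdot)$ and with $f_0=f$. There $r\le\varepsilon\le\varepsilon_f$, so all the functions $f_j$ lie in $B(f,\varepsilon_f)$.
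\end{proof}

\end{document}
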